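\documentclass[12pt]{amsart}

\usepackage{amsmath, amsthm, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{ob}{Observation}
\newtheorem{question}{Question}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\norm}[1]{\lVert #1 \rVert}

\begin{document}

\title{Coboundary Expansion by Thinning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dotterrer and Kahle showed that random subcomplexes inherit coboundary expansion. We give a short proof of their theorem, with its original constants, which invokes no concentration inequality. We delete more cells at random and count the cocycles that appear.
\end{abstract}

\maketitle

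\section{Introduction}

An expander graph is a graph whose connectivity is hard to destroy by deleting edges. In the same way, a coboundary expander is a cell complex in which it is hard to create cohomology by deleting cells. See \cite{HLW} for a survey of the first subject and \cite{Lub} for the second.

The higher-dimensional notion arose in the work of Linial and Meshulam \cite{LM} and Meshulam and Wallach \cite{MW} on random complexes, and independently in that of Gromov \cite{Gro} on topological overlap. Dotterrer and Kahle \cite{DK} then proved that a sufficiently dense random subcomplex of a complex $X$ keeps almost its proportional share of the expansion of $X$. Sparser expanders were later built from Latin squares \cite{LuM} and Steiner systems \cite{LLR}. For an arbitrary ambient complex, however, the argument in \cite{DK} is the only one we know of. It applies the Chernoff--Hoeffding bound to each cochain and sums the resulting tail estimates.

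The purpose of this note is to prove the theorem directly from the definitions. Suppose that a cochain has a small coboundary in the random complex. If we thin the complex further, that coboundary has a fair chance of disappearing altogether, leaving a cocycle. But the thinned complex is again a random subcomplex of $X$, and a count shows that it rarely has nontrivial cocycles. The only probability computed along the way is that of a random set missing a given set.

Thinning is a borrowed idea. The comparison we use is an instance of the sprinkling inequality of Aizenman, Chayes, Chayes, Fr\"ohlich and Russo \cite{ACCFR} (see also \cite[Theorem 2.45]{Gri}), and thinning has recently been applied to the isoperimetry of percolation clusters in \cite{DLRSV}. Impagliazzo and Kabanets \cite{IK} used the same device to prove Chernoff's bound. Counting cocycles by means of the expansion of the ambient complex goes back to \cite{LM}. Our contribution is to observe that these two steps give the theorem of \cite{DK} with no loss in the constants. None of the cited results is assumed in the proof.

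Sections \ref{CE} and \ref{RC} recall the definitions. Section \ref{MR} contains the theorem and its entire proof. The remaining sections are supplementary. Section \ref{EX} shows by example that the proof gives the best possible constant. Section \ref{CR} compares the two proofs and extends ours to integer and real coefficients.

\section{Coboundary expansion}\label{CE}

Let $X$ be a finite polyhedral complex and $X^{(k)}$ its set of $k$-cells. We work in the reduced cellular cochain complex with $\Z_2$ coefficients, writing $C^kX$ for the $k$-cochains and $B^kX=d\,C^{k-1}X$ for the coboundaries. The norm $\norm{\beta}$ of a cochain is the number of cells in its support. The norm $\norm{[\beta]}$ of a class in $C^kX/B^kX$, and in particular of a cohomology class, is the least norm of a representative.

\begin{defn}
The $k$th {\it coboundary expansion} of $X$ is
$$h^k(X)=\min_{[\beta]\neq 0}\frac{\norm{d\beta}_X}{\norm{[\beta]}},$$
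where the subscript records the complex in which $d\beta$ is measured.
\end{defn}

Deleting $(k+1)$-cells does not affect the classes $[\beta]$ or their norms. It affects only the numerator.

\section{Random complexes}\label{RC}

\begin{defn}
For $0\le p\le 1$, a {\it random $p$-subcomplex} of $X$ consists of the whole $k$-skeleton together with a random set of $(k+1)$-cells, each kept independently with probability $p$.
\end{defn}

When $X$ is a simplex this is the Linial--Meshulam complex, which for $k=0$ is the Erd\H{o}s--R\'enyi graph. A property holds {\it asymptotically almost surely} (a.a.s.) if its probability tends to $1$ as $n\to\infty$.

\begin{ob}
A $k$-cochain $\beta$ becomes a cocycle exactly when every cell in the support of $d\beta$ is deleted. Hence
\begin{equation}\label{miss}
\Prob[\beta\text{ is a cocycle of a random $p$-subcomplex of }X]=(1-p)^{\norm{d\beta}_X}.
\end{equation}
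\end{ob}

\section{Main result}\label{MR}

\begin{thm}[Dotterrer--Kahle \cite{DK}]\label{main}
Fix $\epsilon>0$ and let $\omega=\omega(n)\to\infty$. Let $X_n$ be finite polyhedral complexes with $h^k(X_n)>0$, and let $Y$ be a random $p$-subcomplex of $X_n$, where
$$p\geq\frac{2\log|X_n^{(k)}|+\omega}{\epsilon^2\,h^k(X_n)}.$$
Then a.a.s.\ $h^k(Y)\geq(1-\epsilon)\,p\,h^k(X_n)$.
\end{thm}

The statement in \cite{DK} also assumes that $\log|X_n^{(k)}|/h^k(X_n)\to0$. We will not need this.

\begin{proof}
We may assume $\epsilon<1$. Write $N=|X_n^{(k)}|$ and $h=h^k(X_n)$. Let $Y'$ be a random $\epsilon$-subcomplex of $Y$, so that $Y'$ is also a random $\epsilon p$-subcomplex of $X_n$. For $m\geq1$, let $A_m$ be the event that some class $[\beta]$ of norm $m$ has $\norm{d\beta}_Y<(1-\epsilon)phm$. Then
\begin{equation}\label{two}
(1-\epsilon)^{(1-\epsilon)phm}\,\Prob[A_m]
\le\Prob[H^k(Y')\text{ has a class of norm }m]
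\le N^m e^{-\epsilon phm}.
\end{equation}
For the left inequality, condition on a complex $Y$ for which $A_m$ holds, and apply \eqref{miss} in $Y$ to one such $\beta$. For the right inequality, there are at most $N^m$ classes of norm $m$, and by \eqref{miss} in $X_n$ each lies in $H^k(Y')$ with probability at most $(1-\epsilon p)^{hm}\le e^{-\epsilon phm}$.

Rearranged, \eqref{two} says that $\Prob[A_m]\le(Ne^{-\varphi ph})^m$, where
$$\varphi=\epsilon+(1-\epsilon)\log(1-\epsilon)
=\frac{\epsilon^2}{1\cdot2}+\frac{\epsilon^3}{2\cdot3}+\cdots\geq\frac{\epsilon^2}{2}.$$
The hypothesis on $p$ gives $Ne^{-\varphi ph}\le e^{-\omega/2}$, and so
\[
\Prob[h^k(Y)<(1-\epsilon)ph]\le\sum_{m\geq1}\Prob[A_m]\le\sum_{m\geq1}e^{-m\omega/2}\longrightarrow0.\qedhere
\]
\end{proof}

\begin{rem}\label{better}
The last step needs only $Ne^{-\varphi ph}\to0$. For $0<\epsilon<1$ the conclusion therefore holds as soon as
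$$p\geq\frac{\log|X_n^{(k)}|+\omega}{\varphi\,h^k(X_n)}.$$
This replaces the coefficient $2/\epsilon^2$ of the logarithm by the smaller number $1/\varphi$.
\end{rem}

\section{Examples}\label{EX}

Throughout this section $0<\epsilon<1$ is fixed and $\varphi$ is as above.

\subsection{The Simplex}

The simplex $\Delta_n$ on $n$ vertices has at most $n^{k+1}$ faces of dimension $k$, and $h^k(\Delta_n)\geq n/(k+2)$ for $n\geq k+2$ by \cite{MW,Gro}. Remark \ref{better} now gives the following.

\begin{cor}
Fix $k$, and let $Y$ be a random $p$-subcomplex of $\Delta_n$ with
$$p\geq\frac{(k+1)(k+2)\log n+\omega}{\varphi\, n}.$$
Then a.a.s.\ $h^k(Y)\geq(1-\epsilon)pn/(k+2)$.
\end{cor}

\subsection{A Clique with Outer Vertices}

The coefficient $1/\varphi$ cannot be lowered in general, even for graphs. Let $s=\lfloor n/4\rfloor\geq 1$, and form $G_n$ by joining a clique on $n$ vertices to $n$ further {\it outer} vertices by an $s$-regular bipartite graph.

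\begin{prop}
We have $h^0(G_n)=s$. If $0<c<1/\varphi$ is fixed and $p=c\log(2n)/s$, then a random $p$-subcomplex $Y$ of $G_n$ a.a.s.\ has $h^0(Y)<(1-\epsilon)ps$.
\end{prop}

\begin{proof}
One side of any cut contains $a\le n/2$ clique vertices, together with some number $b$ of outer vertices. At least $a(n-a)+sb-sa\geq s(a+b)$ edges leave this side. A single outer vertex gives equality, so $h^0(G_n)=s$.

The degrees in $Y$ of the outer vertices are independent. Let $j$ be the largest integer less than $(1-\epsilon)ps$. By Stirling's formula, each of these degrees equals $j$ with probability
$$\binom sj p^j(1-p)^{s-j}=(1+o(1))\,e^{-ps}\frac{(ps)^j}{j!}=n^{-c\varphi+o(1)}.$$
Since $c\varphi<1$, a.a.s.\ one of them does, and then $h^0(Y)\le j$.
\end{proof}

\section{Concluding Remarks}\label{CR}

\begin{enumerate}

\item The proof in \cite{DK} is already short, so we should be precise about what has been gained. Both proofs are first moment arguments organized by the norm of a class. Ours replaces the one imported theorem, Chernoff's bound, by two uses of the identity \eqref{miss}, and it ends with a geometric series in place of the asymptotics of a binomial sum.

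For a single cochain, the comparison \eqref{two} amounts to the Impagliazzo--Kabanets proof of Chernoff's bound; see \cite{Mul} for an exposition. A reader who regards that bound as free will thus find the saving in length modest. The structural difference is that we thin {\it before} taking a union bound. This reduces expansion to a question about the cohomology of $Y'$, and the reduction is indifferent to how many cochains there are.\\

\item It is noted in \cite{DK} that the proof given there does not carry over to $\Z$ or $\R$ coefficients. If size is still measured by support, ours does, with a different count of cocycles.

\begin{prop}
Theorem \ref{main} holds with coefficients in any integral domain $R$, the norm of a cochain being the size of its support.
\end{prop}

\begin{proof}
We keep the notation of Section \ref{MR}. The left inequality in \eqref{two} is unchanged. For the right one we track ranks, in the manner of the sampling lemma of Karger, Klein and Tarjan \cite{KKT} and of the work of Hoffman, Kahle and Paquette on integer homology \cite{HKP}. Put $r=\epsilon p$, and take $n$ large enough that $rh\geq1$.

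Fix a set $S$ of $m$ cells of dimension $k$, and an ordering of the $(k+1)$-cells. We examine $(k+1)$-cells one at a time, calling a cell a {\it hit} if it turns out to lie in $Y'$. Let $V$ be the module of cochains supported in $S$ whose coboundaries vanish on all the hits so far. At each step, examine the first unexamined cell $\sigma$ such that $d\gamma(\sigma)\neq0$ for some $\gamma\in V$, and stop if there is none. The rank of $V$ starts at $m$ and drops by one at each hit.

Suppose that $S$ supports a cocycle $\beta$ of $Y'$ with $\norm{[\beta]}=m$. Then $\beta$ never leaves $V$. Hence there are fewer than $m$ hits, although all of the at least $hm$ cells in the support of $d\beta$ are examined. Each examination is a fresh toss of a coin of bias $r$, and we may go on tossing after the procedure stops. If $T$ counts the hits in the first $\lceil hm\rceil$ tosses, our supposition has probability at most
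\begin{align*}
\Prob[T<m]&\le\mathbb{E}\bigl[(rh)^{m-T}\bigr]\\
&=(rh)^m(1-r+1/h)^{\lceil hm\rceil}\le(erh)^me^{-rhm}.
\end{align*}
Summing over $S$, we recover the right inequality in \eqref{two} with an extra factor $(e\epsilon ph)^m$. The inequality $ex\le e^x$ gives $e\epsilon ph\le6\epsilon^{-2}e^{\epsilon^3ph/6}$, while $\varphi\geq\epsilon^2/2+\epsilon^3/6$. Therefore $\Prob[A_m]\le(6\epsilon^{-2}e^{-\omega/2})^m$, and the sum over $m\geq1$ again tends to $0$.
\end{proof}

\item The discussion of coefficients in \cite{DK} is in terms of the $L^1$ and Euclidean norms. The identity \eqref{miss} sees only supports, so our argument does not address these.

\begin{question}
For simplicial complexes of fixed dimension, does Theorem \ref{main} hold for real cochains with the $L^1$ norm, perhaps with a larger constant?
\end{question}

\end{enumerate}

\end{document}
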